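\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,stmaryrd}
\usepackage[colorlinks=true]{hyperref}
\usepackage[text={160mm,230mm},centering]{geometry}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\def\NN{\mathbb N}\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\GG{\mathbb G}
\def\cO{\mathcal O}\def\cI{\mathcal I}\def\cJ{\mathcal J}\def\cD{\mathcal D}\def\cB{\mathcal B}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fm{\mathfrak m}\def\fp{\mathfrak p}
\def\ua{{\underline a}}\def\ud{{\underline d}}\def\ut{{\underline t}}\def\uu{{\underline u}}
\def\uv{{\underline v}}\def\uw{{\underline w}}\def\ux{{\underline x}}\def\uy{{\underline y}}
\def\uT{{\underline T}}
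\def\hatO{{\widehat\cO}}\def\hatF{{\widehat F}}\def\hatX{{\widehat X}}
\def\mord{{\underline{\rm ord}}}
\def\onto{\twoheadrightarrow}
\def\lb{\llbracket}\def\rb{\rrbracket}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{A short proof of dream resolution and principalization for excellent schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof that the dream (or memoryless) principalization and non-embedded resolution algorithms exist, terminate and are functorial on excellent stacks of characteristic zero. Both results are special cases of one theorem about an ideal on a possibly singular scheme. The proof rests on an elementary lemma, which bounds the multiorder of an ideal by means of a list of iterated derivatives of its elements. It uses no coefficient ideals, Tschirnhaus coordinates, descent of tubes or Popescu's theorem.
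\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}

\subsubsection{Motivation and main results}
McQuillan \cite{McQ} and Abramovich, Temkin and W{\l}odarczyk \cite{ATW} discovered that singularities in characteristic zero can be resolved by repeating a single operation: find the worst weighted center and blow it up. Temkin calls such algorithms {\em dream algorithms}, and in \cite{T1,T2} he constructed them on excellent stacks. The aim of this paper is to give a simpler proof of the two main theorems of \cite{T2}. The algorithms are recalled in \S\ref{princsec} and \S\ref{ressec}. All stacks are noetherian and of characteristic zero.

\begin{theor}\label{princth}
Let $\cI$ be an ideal on a regular excellent stack $X$.

(i) The dream principalization of $\cI$ is a finite sequence $X_n\to\dots\to X_0=X$ of regular stacks, and the last transform $\cI_n$ is the unit ideal.

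(ii) All its steps are trivial over $X\setminus V(\cI)$. Thus $X_n\to X$ is birational over the components of $X$ on which $\cI\neq 0$.

(iii) The ideal $\cI\cO_{X_n}$ is invertible.

(iv) If $Y\to X$ is a regular morphism, then the pullback of the sequence to $Y$, with the trivial steps omitted, is the dream principalization of $\cI\cO_Y$.
\end{theor}

\begin{theor}\label{resth}
Let $Z$ be a reduced, locally equidimensional, excellent stack.

(i) The dream resolution of $Z$ is a finite sequence $Z_n\to\dots\to Z_0=Z$, and $Z_n$ is regular.

(ii) All its steps are trivial over the regular locus of $Z$.

(iii) Each step is proper and birational, so $Z_n\to Z$ is a stack-theoretic resolution.

(iv) If $Y\to Z$ is a regular morphism, then the pullback of the sequence to $Y$, with the trivial steps omitted, is the dream resolution of $Y$.
\end{theor}

We do not assume that the Krull dimension is finite or that $Y$ is excellent. In the non-embedded algorithm, centers must be compared first by embedding codimension and then by width. This is implicit in \cite{T2}, and we explain it in Remark~\ref{orderrem}.

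\subsubsection{Comparison to the methods of McQuillan and Temkin}
McQuillan builds the center from a sequence of filtrations, using vector fields on weighted projective stacks. Temkin obtains the formal center from maximal contacts and coefficient ideals \cite{T1}. In \cite{T2} he algebraizes it by induction on the punctured spectrum and a descent lemma for centers, and then spreads it out by Tschirnhaus coordinates. For Theorem~\ref{resth} he repeats both steps for tubes, whose descent is proved with Popescu's theorem. We take the definitions of the algorithms from these papers, but none of their results.

\subsubsection{Comparison to the methods of Brais and W{\l}odarczyk}
For varieties, Brais \cite{Brais} reads the center off the monomials of the ideal and takes iterated partial derivatives as its coordinates. The construction in Theorem~\ref{existth} is his Method~1. Proving uniqueness by showing that any competing center contains these coordinates is an idea of W{\l}odarczyk \cite{W1}, also used in \cite{T1,Brais}. The use of extended Rees algebras to see the drop of the invariant comes from \cite{W1}; see also \cite{QR}.

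The closest work is W{\l}odarczyk's recent paper \cite{W2}. It also treats normal crossings boundaries, which we do not. There the formal center is constructed by coefficient Rees algebras and algebraized on punctured spectra. It is spread out by proving that a center is maximal if and only if its graded version on the weighted normal bundle is. In the non-embedded case, the weighted normal cone is first embedded into a regular bundle. Two ideas of \cite{W2} reappear below: derivations of the graded ring are used in Lemma~\ref{spreadlem}, and properness is used for termination in Lemma~\ref{termlem}.

\subsection{The methods}

\subsubsection{Contact systems}
Each coordinate of the formal center is an iterated derivative of an element of the ideal. We record these identities and call the resulting data a {\em contact system}. Lemma~\ref{keylem} says that a contact system bounds the multiorder from above. It holds at every point, and the system need not define an admissible center, or even vanish there. Uniqueness of the center, independence of the embedding, functoriality, semicontinuity and the drop of the invariant all follow by transporting the identities to another ring and applying this lemma.

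\subsubsection{Spreading out}
In \cite{T2,W2} a center is first algebraized and then shown to stay canonical nearby. We reverse the order, and this is the main saving. To prove semicontinuity it is enough to spread out an {\em inequality} from the generic point of a closed set. By the key lemma, this needs only finitely many polynomial identities over the residue field. No algebraic center is required, and nothing has to be checked about admissibility or about the structure of the normal cone.

\subsubsection{Algebraization}
Once the invariant is semicontinuous, its maximal locus is a closed set. At the generic points of this set the formal center consists of open ideals, so it is algebraic. We take schematic closures, as in \cite{T2}, and a comparison of primary ideals shows that the result is correct at all points at once.

\subsubsection{Overview of the paper}
We work throughout with a pair $(X,\cI)$, where $X$ may be singular. Section~\ref{formalsec} defines its invariant, using only complete local rings. Section~\ref{excsec} constructs the global center and shows that blowing it up lowers the invariant. Section~\ref{mainsec} deduces Theorem~\ref{princth} by taking $X$ regular and Theorem~\ref{resth} by taking $\cI=0$.

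\subsection{Conventions}
All rings are noetherian $\QQ$-algebras. Tuples are underlined, and $\hatX_z=\Spec(\hatO_{X,z})$. A stack is excellent and locally equidimensional if it has a smooth presentation by a scheme with these properties.

We use Cohen's structure theorem, including the fact that any subfield of a complete local $\QQ$-algebra lies in a coefficient field, and basic facts on flatness from \cite{Mat}. For a locally equidimensional excellent scheme $X$ we use the following standard properties, see \cite[\S7.8]{EGA}:
\begin{itemize}
\item[(G)] The morphisms $\hatX_z\to X$ are regular.
\item[(N)] Every integral closed subscheme of $X$ has a non-empty regular open subscheme.
\item[(E)] $X$ is universally catenary and the schemes $\hatX_z$ are equidimensional.
\end{itemize}

\section{The formal theory}\label{formalsec}

\subsection{Centers}

\subsubsection{Weighted filtrations}
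Let $\ux=(x_1,\dots,x_n)$ be elements of a ring $A$, and let $w_1\ge\dots\ge w_n>0$ be rational {\em weights}. We set $w_j=0$ for $j>n$. For $r\in\QQ$, let $F^r=F^r(\ux,\uw)$ be the ideal generated by the monomials $\ux^\ua$ of weight $\ua\cdot\uw\ge r$, and define $F^{>r}$ similarly. Let $\cD_j=\cD_j(\ux)$ be the set of derivations of $A$ that kill $x_1,\dots,x_{j-1}$. The Leibniz rule gives
\begin{equation}\label{leibniz}
\delta(F^r)\subseteq F^{r-w_j}\qquad\text{for }\delta\in\cD_j.
\end{equation}
If $A=C\lb\ux\rb$, then $F^r$ consists of the series all of whose monomials have weight at least $r$, and $\gr_F(A)=C[T_1,\dots,T_n]$ with $T_i$ the class of $x_i$.

\subsubsection{Centers and multiorders}
A {\em center} on a regular local ring $(A,\fm)$ is a filtration $F=F(\ux,\uw)$, where $\ux$ is part of a regular system of parameters. We say that $(\ux,\uw)$ {\em presents} $F$. For $r>0$ the image of $F^r$ in $\fm/\fm^2$ has as a basis the $x_i$ with $w_i\ge r$, so $F$ determines $\uw$. The {\em multiorder} of $F$ is $\ud=\uw^{-1}=(1/w_1,\dots,1/w_n)$. Multiorders are padded by $\infty$ and ordered lexicographically, so a larger multiorder means lexicographically smaller weights. The center is {\em $\fa$-admissible} if $\fa\subseteq F^1$.

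In the notation of \cite{T1,T2} this is the center $\cJ=[\ux^\ud]$, and $F^r$ is the rounding of $\cJ^r$. The following replacement lemma is standard.

\begin{lem}\label{exchlem}
Let $F=F(\ux,\uw)$ be a center. If the class of $x\in F^{w_i}$ in $\fm/\fm^2$ involves $x_i$ with a non-zero coefficient, then replacing $x_i$ by $x$ gives another presentation of $F$.
\end{lem}
\begin{proof}
Write $x=ux_i+g$, where $g$ is a combination of monomials of weight at least $w_i$ in the other variables. Then $u$ is a unit and $x_i=u^{-1}(x-g)$, so each of the two filtrations contains the other.
\end{proof}

\subsection{Contact systems}

\begin{defin}
Let $\fa$ be an ideal of a ring $A$. A pair $(\ux,\uw)$ is a {\em contact system} of $\fa$ if:
\begin{itemize}
\item[(C1)] There are derivations $\partial_1,\dots,\partial_n$ of $A$ such that $(\partial_jx_i)$ is the identity matrix.
\item[(C2)] For each $i$ there is an identity
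$$x_i=\delta_1\cdots\delta_q(f_i),\qquad f_i\in\fa,\quad \delta_l\in\cD_{j_l},\quad j_l\le i,\quad w_{j_1}+\dots+w_{j_q}=1-w_i.$$
\end{itemize}
Here $q\ge 0$, the $\delta_l$ and the $j_l$ depend on $i$.
\end{defin}

A contact system remains one if we enlarge $\fa$, localize $A$ or complete it. Condition (C2) implies that $w_i\le 1$ and that the weights are {\em integral}: for each $i$,
\begin{equation}\label{integral}
a_1w_1+\dots+a_iw_i=1\quad\text{for some }a_1,\dots,a_i\in\NN\text{ with }a_i>0.
\end{equation}

\begin{exam}
For $f=x^5+x^3y^3+y^8$ we have $120x=\partial_x^4f$ and $36y=\partial_y^2\partial_x^3f$. Hence $(x,y)$ with weights $(\frac15,\frac2{15})$ is a contact system of $(f)$.
\end{exam}

\subsubsection{The key lemma}
In the following lemma the elements $x_i$ are allowed to be units.

\begin{lem}\label{keylem}
Let $(A,\fm)$ be a regular local ring, $(\ux,\uw)$ a contact system of $\fa$, and $G$ an $\fa$-admissible center. Then the multiorder of $G$ is at most $\uw^{-1}$. If equality holds, then $\ux\subset\fm$ and $G=F(\ux,\uw)$.
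\end{lem}
\begin{proof}
Let $G=F(\uy,\uv)$ and assume that $\uv\le\uw$ lexicographically. We show by induction on $i\le n$ that $v_i=w_i$ and that one can take $y_i=x_i$. Suppose this is known for all smaller indices. Then $v_i\le w_i$.

For $j\le i$ we have $\cD_j(\ux)=\cD_j(\uy)$ and $v_j\le w_j$, so by \eqref{leibniz} a derivation in $\cD_j(\ux)$ maps $G^r$ to $G^{r-w_j}$. Since $f_i\in G^1$, condition (C2) gives $x_i\in G^{w_i}\subseteq\fm$. By (C1), the elements $x_1,\dots,x_i$ are linearly independent in $\fm/\fm^2$. Therefore the class of $x_i$ involves some $y_l$ with $l\ge i$ and $v_l\ge w_i$. Thus $w_i\le v_l\le v_i\le w_i$, and all these weights are equal. Swap $y_l$ and $y_i$, and replace $y_i$ by $x_i$ using Lemma~\ref{exchlem}.

After $n$ steps, the inequality $\uv\le\uw$ forces $v_{n+1}=0$, so $G=F(\ux,\uw)$.
\end{proof}

\subsubsection{The formal canonical center}
Over a complete ring the bound is attained.

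\begin{theor}\label{existth}
Let $\fa$ be a proper ideal of $A=k\lb x_1,\dots,x_e\rb$, where $k$ is a field. Then $\fa$ has a contact system, with $k$-linear derivations, which presents an $\fa$-admissible center. This is the unique $\fa$-admissible center of maximal multiorder.
\end{theor}
\begin{proof}
The last claim follows from Lemma~\ref{keylem}. For the first, set $w_0=1$ and suppose that the coordinates have been changed so that:
\begin{itemize}
\item[(a)] $(x_1,\dots,x_{i-1})$ is a contact system with weights $w_1,\dots,w_{i-1}$;
\item[(b)] giving $x_i,\dots,x_e$ the weight $w_{i-1}$, we obtain an $\fa$-admissible center.
\end{itemize}
This holds for $i=1$. Consider the monomials $\ux^\ua$ that occur in elements of $\fa$ and satisfy $\sum_{j<i}a_jw_j<1$. If there are none, which by (b) is the case when $i=e+1$, then the system in (a) is admissible and we are done. Otherwise, let $w_i$ be the maximum of
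$$\frac{1-\sum_{j<i}a_jw_j}{a_i+\dots+a_e}$$
over these monomials. By (b) the denominators are positive and the fractions are at most $w_{i-1}$. The maximum exists because the numerator takes finitely many values. Giving $x_i,\dots,x_e$ the weight $w_i$, we obtain an $\fa$-admissible center $G$.

Let the maximum be attained by a monomial $\ux^\ua$ of $f\in\fa$, and renumber $x_i,\dots,x_e$ so that $a_i>0$. Write $\partial^\ua=\partial_i\Delta$, where $\partial_j=\partial/\partial x_j$, and set $x=\Delta(f)$. We have $\partial_j\in\cD_j$ for $j<i$ and $\partial_j\in\cD_i$ for $j\ge i$, and the corresponding weights of the factors of $\Delta$ add up to $1-w_i$. So $x=\Delta(f)$ is an identity of type (C2), and $x\in G^{w_i}$ by \eqref{leibniz}. Since the characteristic is zero, $\partial_i(x)=\partial^\ua(f)$ is a unit. By Lemma~\ref{exchlem} we can replace $x_i$ by $x$ without changing $G$. The earlier identities involve only $x_1,\dots,x_{i-1}$ and derivations killing some of them, so they are unaffected. Thus (a) and (b) hold for $i+1$.
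\end{proof}

We call this center the {\em canonical center} of $\fa$ and denote its multiorder by $\mord(\fa)$. If $B$ is any regular ring and $Q\supseteq\fa$ is a prime, we set $\mord_Q(\fa)=\mord(\fa\widehat{B_Q})$. Applying Lemma~\ref{keylem} to $\widehat{B_Q}$, we get:

\begin{cor}\label{keycor}
Let $B$ be a regular ring, $(\ux,\uw)$ a contact system of $\fa\subset B$, and $Q\supseteq\fa$ a prime.

(i) $\mord_Q(\fa)\le\uw^{-1}$, and the inequality is strict if $Q\notin V(\ux)$.

(ii) If $Q\in V(\ux)$ and $\fa\subseteq F^1(\ux,\uw)$, then $(\ux,\uw)$ presents the canonical center of $\fa\widehat{B_Q}$.
\end{cor}

\subsection{The invariant of a pair}

\subsubsection{The definition}\label{invsec}
Let $\cI$ be an ideal on a scheme $X$ and let $z\in V(\cI)$. A {\em chart} at $z$ is a surjection $A\onto\hatO_{X,z}$ from a complete regular local ring. Its {\em codimension} is $h=\dim A-\dim\cO_{X,z}$. We denote its kernel by $\fb$ and the preimage of $\cI\hatO_{X,z}$ by $\fa$, so $\fb\subseteq\fa$. The chart is {\em minimal} if $\fb\subseteq\fm_A^2$.

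Write $\mord(\fa)=(1,\dots,1,\ud_{>1})$, with $c$ ones followed by entries larger than one. We define
$$\inv(z)=(h-c,\ \ud_{>1}),$$
ordered lexicographically, and we let $\hatF_z$ be the image in $\hatO_{X,z}$ of the canonical center of $\fa$. Outside $V(\cI)$ we set $\inv=-\infty$. For a fixed $h$, the invariant is a strictly increasing function of $\mord(\fa)$. So in charts of equal codimension, comparing invariants is the same as comparing multiorders.

\begin{lem}\label{funclem}
(i) $\inv(z)$ and $\hatF_z$ do not depend on the chart.

(ii) Let $X'\to X$ be a regular morphism taking $z'$ to $z$, and equip $X'$ with the ideal $\cI\cO_{X'}$. Then $\inv(z')=\inv(z)$ and $\hatF_{z'}=\hatF_z\hatO_{X',z'}$.
\end{lem}
\begin{proof}
(i) The fiber product of two charts over $\hatO_{X,z}$ is a complete noetherian local ring. By Cohen's theorem, both charts are therefore quotients of a third one. So it suffices to compare $A$ with $A\lb\uy\rb$, where $\uy\mapsto 0$. The new ideal is generated by $\uy$ and $\fa$. Take the contact system of Theorem~\ref{existth}, extend its derivations so that they kill $\uy$, and put $\uy$ in front with weights one. This is a contact system of the new ideal, and it presents an admissible center, hence the canonical one. Both $h$ and $c$ grow by the length of $\uy$, and the image of the center does not change.

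(ii) The map $R=\hatO_{X,z}\to R'=\hatO_{X',z'}$ is flat with a regular closed fiber. Take a chart $A=k\lb\ut\rb\onto R$, a coefficient field $k'\supseteq k$ of $R'$, and a lift $\uu\subset R'$ of a regular system of parameters of the fiber. Set $A'=k'\lb\ut,\uu\rb$. The surjection $A'/\fb A'\onto R'$ is bijective modulo $\fm_R$, so it is bijective by the flatness of $R'$ and Nakayama's lemma. Thus $A'$ is a chart of the same codimension, with ideal $\fa A'$. A $k$-linear derivation $\sum g_l\,\partial/\partial t_l$ of $A$ extends to $A'$ by the same formula. Hence the contact system of Theorem~\ref{existth} is a contact system of $\fa A'$, and it presents its canonical center.
\end{proof}

In particular, $\inv$ is defined on stacks.

\subsubsection{Canonical filtrations}\label{cansec}
Assume that $\cI\ne\cO_X$ and that $\inv$ attains its maximum on a closed set $M$. A {\em canonical filtration} of $(X,\cI)$ is a family of ideals $F^r\subseteq\cO_X$ which are trivial outside $M$ and satisfy $F^r\hatO_{X,z}=\hatF^r_z$ for all $z\in M$. It is unique if it exists. By Lemma~\ref{funclem}, its pullback under a regular morphism is canonical if the image meets $M$, and is trivial otherwise. So the notion extends to stacks by smooth descent, and existence can be checked on a presentation.

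Let $N$ be the least positive integer such that $N/d_i\in\NN$ for all entries $d_i$ of the tuple $\ud_{>1}$ in the maximal invariant. For $z\in M$ all weights lie in $\{\frac1N,\dots,\frac NN\}$. Hence $\hatF_z$, and so $F$, satisfies $F^r=F^{\lceil Nr\rceil/N}$ and
\begin{equation}\label{recursion}
F^r=\sum_{m=1}^NF^{m/N}F^{r-m/N}\qquad\text{for }r>1.
\end{equation}

\begin{lem}\label{coordlem}
Let $F$ be a canonical filtration on a scheme $X$, let $z\in M$, and let $A$ be a minimal chart at $z$. Then the canonical center of $\fa$ has a presentation whose coordinates map to elements $t_i\in\cO_{X,z}$, and $F=F(\ut,\uw)$ in a neighborhood of $z$.
\end{lem}
\begin{proof}
Let $F(\ux,\uw)$ be the canonical center. Since $F^{w_i}\cO_{X,z}$ is dense in $\hatF_z^{w_i}$, it contains an element $t_i$ congruent to the image of $x_i$ modulo the square of the maximal ideal. Lift $t_i$ to $F^{w_i}(\ux,\uw)$. By minimality the lift is congruent to $x_i$ modulo $\fm_A^2$, so it can replace $x_i$ by Lemma~\ref{exchlem}. Then $F=F(\ut,\uw)$ in $\hatO_{X,z}$, hence in $\cO_{X,z}$. By \eqref{recursion}, only finitely many equalities of ideals have to be extended to a neighborhood.
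\end{proof}

\section{Canonical centers on excellent schemes}\label{excsec}
In this section $X$ is a locally equidimensional excellent scheme, unless stated otherwise, and $\cI\neq\cO_X$. By (E), for a chart of codimension $h$ all minimal primes of $\fb$ have height $h$.

\subsection{Semicontinuity}

\subsubsection{Generization}
We first compute the invariant on a completion.

\begin{lem}\label{genlem}
Let $z\in V(\cI)$, let $A$ be a chart at $z$, and let $F(\ux,\uw)$ be the canonical center of $\fa$. For every $Q\in\hatX_z$ we have $\inv(Q)\le\inv(z)$. Equality holds if and only if $Q\in V(\ux)$, and then $\hatF_Q$ is induced by $\hatF_z$. In particular, $\inv$ does not increase under generization on $X$.
\end{lem}
\begin{proof}
We may assume that $Q\supseteq\fa$. The ring $\widehat{A_Q}$ is a chart at $Q$ of the same codimension $h$, so Theorem~\ref{existth} and Corollary~\ref{keycor} give the claims about $Q$. Every generization of $z$ is the image of some $Q$, and it has the same invariant by (G) and Lemma~\ref{funclem}.
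\end{proof}

\subsubsection{Spreading out}
Formal derivations at different points are unrelated, so the identities (C2) do not spread out. Their leading terms do, and this is enough.

\begin{lem}\label{spreadlem}
Let $\eta\in V(\cI)$. Then $\inv(y)\le\inv(\eta)$ for all $y$ in a non-empty open subset of the closure of $\eta$.
\end{lem}
\begin{proof}
Let $X=\Spec(R)$, let $I$ and $\fp$ correspond to $\cI$ and $\eta$, and let $K$ be the residue field of $\fp$.

{\em Step 1. Leading terms at $\eta$.} Take a chart $A=K\lb x_1,\dots,x_e\rb$ at $\eta$ such that $(x_1,\dots,x_n)$, with weights $w_1,\dots,w_n$, is the contact system of Theorem~\ref{existth}. Give the remaining variables the weight $w_n$, or weight one if $n=0$, and let $G$ be the resulting center. Then $\fa\subseteq G^1$, the ideals $G^r$ are open, and $\gr_G(A)=K[T_1,\dots,T_e]$. A $K$-linear derivation $\delta\in\cD_j$ equals $\sum_{l\ge j}\delta(x_l)\,\partial/\partial x_l$. So it induces on $\gr_G(A)$ a derivation of degree $-w_j$ of the form
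\begin{equation}\label{symbol}
\bar\delta=\sum_{l\ge j,\ w_l=w_j}c_l\,\partial/\partial T_l,\qquad c_l\in K.
\end{equation}
If $\phi_i$ is the class of $f_i$ in $G^1/G^{>1}$, then (C2) gives identities of polynomials
\begin{equation}\label{graded}
T_i=\bar\delta_1\cdots\bar\delta_q(\phi_i),\qquad 1\le i\le n.
\end{equation}

{\em Step 2. Shrinking $X$.} Since $G^{>1}$ is open, we can change each $x_l$ by an element of $G^{>1}$ so that it maps to some $t_l\in R_\fp$. By Lemma~\ref{exchlem} this changes neither $G$ nor the classes $T_l$. The $t_l$ generate $\fp R_\fp$. Lift $\phi_i$ to $\Phi_i\in R_\fp[\uT]$, homogeneous of weight one. Since $f_i\in\fa$, the relation
\begin{equation}\label{relation}
\Phi_i(\ut)\in I+F^{>1}(\ut,\uw)
\end{equation}
holds in the completion of $R_\fp$, hence in $R_\fp$. After inverting an element of $R\setminus\fp$, we can assume that $\fp=(\ut)$, that $\Phi_i\in R[\uT]$, that \eqref{relation} holds in $R$, and that all the $c_l$ lie in $R/\fp$. Then \eqref{graded} holds over $R/\fp$. By (N) we can also assume that $R/\fp$ is regular.

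{\em Step 3. Lifting at $y\in V(\fp)$.} Choose a coefficient field $k$ at $y$ and lifts $\uu$ of a regular system of parameters of $(R/\fp)_y$. We obtain a chart $A'=C\lb x'_1,\dots,x'_e\rb$ at $y$, where $x'_l\mapsto t_l$ and $C=k\lb\uu\rb$ maps isomorphically onto the completion of $(R/\fp)_y$. As $R_y$ is catenary and equidimensional, the codimension of $A'$ is
$$e+\dim(R/\fp)_y-\dim R_y=e-\dim R_\fp,$$
which is the codimension of $A$. Let $\fa'\subset A'$ be the preimage of $I$ and let $G'=F(\ux',\uw)$, so that $\gr_{G'}(A')=C[\uT]$. By \eqref{relation} there are elements $f'_i\in\fa'\cap G'^1$ with classes $\phi_i$.

For $i=1,\dots,n$ in turn, we change $x'_i$ as follows. Lift each $\bar\delta$ in the $i$-th identity \eqref{graded} to $\delta'=\sum c_l\,\partial/\partial x'_l$, using \eqref{symbol} and the $C$-linear partial derivatives in the current coordinates. Then $\delta'_1\cdots\delta'_q(f'_i)$ lies in $G'^{w_i}$ and has class $T_i$. By Lemma~\ref{exchlem} we can take it as the new $x'_i$, without changing $G'$ or the classes $T_l$. If $\bar\delta$ came from $\cD_j$, then $j\le i$ and $\delta'$ kills $x'_1,\dots,x'_{j-1}$, and these coordinates are never changed again.

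At the end $(x'_1,\dots,x'_n)$ is a contact system of $\fa'$ with weights $w_1,\dots,w_n$. By Lemma~\ref{keylem}, $\mord(\fa')\le\mord(\fa)$. Since the two charts have equal codimension, $\inv(y)\le\inv(\eta)$.
\end{proof}

\begin{cor}\label{usccor}
The function $\inv$ takes finitely many values and is upper semicontinuous.
\end{cor}
\begin{proof}
By Lemmas~\ref{genlem} and \ref{spreadlem}, $\inv$ is constant on a non-empty open subset of each irreducible closed set. By noetherian induction it has finitely many level sets, and they are constructible. So each set $\{\inv\ge v\}$ is constructible and stable under specialization, hence closed.
\end{proof}

\subsection{Algebraization}
Let $M$ be the closed set on which $\inv$ is maximal.

\begin{lem}\label{alglem}
The pair $(X,\cI)$ has a canonical filtration.
\end{lem}
\begin{proof}
By \eqref{recursion} it suffices to construct $F^r$ for $0<r\le1$. Let $z\in M$, with $A$ and $(\ux,\uw)$ as in Lemma~\ref{genlem}. Since $\fb\subseteq\fa\subseteq F^r(\ux,\uw)$, we have $\hatO_{X,z}/\hatF^r_z=A/F^r(\ux,\uw)$. Therefore $\hatF^r_z$ is primary, and its radical $P$ is the image of $(\ux)$. By (G) and Lemmas~\ref{funclem} and \ref{genlem}, the preimage of $M$ in $\hatX_z$ is the irreducible set $V(P)$.

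In particular, if $\eta$ is a generic point of $M$, then $\hatF_\eta^r$ is open and comes from an ideal of $\cO_{X,\eta}$. Let $F^r$ be the ideal of the schematic closure in $X$ of the artinian schemes $\Spec(\hatO_{X,\eta}/\hatF^r_\eta)$. Then $F^r\hatO_{X,\eta}=\hatF^r_\eta$, and the points $\eta$ are the only associated points of $\cO_X/F^r$.

Return to an arbitrary $z\in M$. By flatness, the associated primes of $F^r\hatO_{X,z}$ are the associated points of the fibers of $\hatX_z\to X$ over the points $\eta$, see \cite[Theorem~23.2]{Mat}. These fibers are regular by (G), so their associated points are generic points of the preimage of $M$. Thus $F^r\hatO_{X,z}$ is also $P$-primary, and $P$ lies over some $\eta$. It remains to compare the two $P$-primary ideals in the completed local ring at $P$. There $F^r$ induces $\hatF^r_P$ by Lemma~\ref{funclem}, and $\hatF_z^r$ induces $\hatF^r_P$ by Lemma~\ref{genlem}.
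\end{proof}

\subsection{Blowing up}

\subsubsection{The canonical blowing up}\label{blowsec}
Let $F$ be the canonical filtration and let $N$ be as in \S\ref{cansec}. The algebra
$$\cB=\bigoplus_{m\in\ZZ}F^{m/N}s^{-m}\subseteq\cO_X[s^{\pm1}]$$
is finitely generated by \eqref{recursion}. Let $B_+$ be the complement in $\Spec_X(\cB)$ of the {\em vertex}, that is, the common zero locus of the summands with $m>0$. The {\em canonical blowing up} is $X'=[B_+/\GG_m]$. The equation $s=0$ defines a Cartier divisor $E\subset X'$, supported on the preimage of $M$. Since $\cI\subseteq F^1$, the ideal $s^{-N}\cI\cB$ defines an ideal $\cI'$ on $X'$, called the {\em transform} of $\cI$, and
\begin{equation}\label{transform}
\cI\cO_{X'}=\cO_{X'}(-NE)\cdot\cI'.
\end{equation}

We recall the standard properties of this construction, see \cite{QR}. It commutes with flat base change, preserves reducedness, and is trivial over $X\setminus M$. Inverting a homogeneous element $g$ of degree $m>0$ identifies $\cB$ with its non-negative part, so $X'$ is the stack-theoretic Proj of $\bigoplus_{m\ge0}F^{m/N}$. The open substack $\{g\neq0\}$ is the quotient of the scheme $\{g=1\}$ by $\mu_m$. Hence $X'$ is a Deligne--Mumford stack whose coarse space is the usual Proj, and $X'\to X$ is proper.

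\subsubsection{Dimensions}\label{dimsec}
Let $U$ be an affine scheme \'etale over $X'$, or over an iterated blowing up of this form. Then $U$ is of finite type over $X$, hence excellent. It is \'etale over $X$ outside the exceptional divisors, which are nowhere dense. If $p\in U$ lies over $z\in X$, the dimension formula \cite[Theorem~15.6]{Mat} shows that every irreducible component of $\Spec(\cO_{U,p})$ has dimension $\dim\cO_{X,z}-{\rm tr.deg}_{k(z)}k(p)$. So $U$ is locally equidimensional and $\dim\cO_{U,p}\le\dim\cO_{X,z}$.

\subsubsection{The drop of the invariant}
We can now summarize the theory.

\begin{theor}\label{mainth}
Let $X$ be a locally equidimensional excellent stack and let $\cI\ne\cO_X$ be an ideal.

(i) The function $\inv$ takes finitely many values and is upper semicontinuous, and $(X,\cI)$ has a canonical filtration.

(ii) The canonical blowing up $X'$ is locally equidimensional and excellent. It is regular if $X$ is.

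(iii) The maximum of $\inv$ for $(X',\cI')$ is strictly smaller than for $(X,\cI)$.
\end{theor}
\begin{proof}
Passing to a presentation, we can assume that $X$ is a scheme. Claim (i) is Corollary~\ref{usccor} and Lemma~\ref{alglem}, and the first part of (ii) was proved in \S\ref{dimsec}. The remaining claims are clear over $X\setminus M$, so let $z\in M$. By (G) and Lemma~\ref{funclem}, they can be checked over $z$ after the base change $\hatX_z\to X$, and with $B_+$ in place of $X'$.

Let $A$ be a chart at $z$ of codimension $h$, and let $(\ux,\uw)$ be the contact system of Theorem~\ref{existth}. Set
$$B=A[s,x'_1,\dots,x'_n]/(x_i-s^{Nw_i}x'_i)_{1\le i\le n}.$$
At any prime of $B$ containing $s$, the element $s$ and the $n$ equations are part of a regular system of parameters of $A[s,\ux']$. Also $B[s^{-1}]=A[s^{\pm1}]$. So $B$ is regular and embeds into $A[s^{\pm1}]$, with image $\bigoplus_m F^{m/N}(\ux,\uw)s^{-m}$. If $X$ is regular, we can take $A=\hatO_{X,z}$, and (ii) follows.

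In general, $B$ surjects onto $\widehat\cB=\cB\otimes\hatO_{X,z}$, and the vertex is cut out by $\ux'$. The element $s$ is not a zero divisor in $\widehat\cB$, and $\widehat\cB[s^{-1}]=(A/\fb)[s^{\pm1}]$. Hence all minimal primes of the kernel have height $h$, and the completed local rings of $B$ are charts of codimension $h$ for $\Spec(\widehat\cB)$. The preimage $\fa'\subset B$ of the transform contains $s^{-N}\fa$.

Extend derivations of $A$ to $A[s^{\pm1}]$ so that they kill $s$. If $\delta\in\cD_j(\ux)$, then $\delta'=s^{Nw_j}\delta$ preserves $B$ by \eqref{leibniz}, and it lies in $\cD_j(\ux')$. The derivations $s^{Nw_j}\partial_j$ satisfy (C1) for $\ux'$. Multiplying (C2) by $s^{-Nw_i}$ gives
$$x'_i=\delta'_1\cdots\delta'_q(s^{-N}f_i).$$
Thus $(\ux',\uw)$ is a contact system of $\fa'$. By Corollary~\ref{keycor}(i), $\mord_Q(\fa')<\mord(\fa)$ at every $Q\in V(\fa')$ outside the vertex. This proves (iii).
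\end{proof}

\section{The main results}\label{mainsec}

\subsection{Termination}
Multiorders of unbounded length are not well-ordered, since $(1)>(1,1)>(1,1,1)>\cdots$. As $X$ may be infinite-dimensional, we first reduce to a single fiber.

\begin{lem}\label{termlem}
Let $(X_0,\cI_0)$ be as in Theorem~\ref{mainth}, and let $(X_{i+1},\cI_{i+1})$ be obtained from $(X_i,\cI_i)$ by the canonical blowing up, as long as $V(\cI_i)\ne\emptyset$. Then the sequence is finite.
\end{lem}
\begin{proof}
Assume that it is infinite. Passing to a presentation, we can assume that $X_0$ is a scheme. Let $v_0>v_1>\cdots$ be the maximal invariants and let $M_i\subseteq X_i$ be the loci where they are attained. Let $W_i\subseteq X_i$ be the set of points whose invariant is at least $v_j$ for some $j$. It is closed by Theorem~\ref{mainth}(i), and it contains $M_i$. Since nothing changes outside $M_i$, the set $W_{i+1}$ maps into $W_i$. By properness, the images of the $W_i$ in $X_0$ form a decreasing chain of non-empty closed sets, so they have a common point $z$. A point of $W_i$ with invariant at least $v_j$, where $j\ge i$, cannot avoid all of $M_i,\dots,M_j$. Hence infinitely many $M_j$ have a point over $z$.

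Consider only these $j$, and write $v_j=(\epsilon,\ud)$ with $\ud$ of length $\ell$. In the notation of \S\ref{invsec} we have $c+\ell\le\dim A$, so $0\le\ell\le\epsilon+\dim\cO_{X_0,z}$ by \S\ref{dimsec}. Therefore $\epsilon$ is eventually constant and $\ell$ is bounded. Once $d_1,\dots,d_{i-1}$ are constant, \eqref{integral} shows that $d_i$ is either $\infty$ or a positive integer multiple of one of finitely many positive rationals. So $d_i$ is eventually constant too. Thus $v_j$ is eventually constant, a contradiction.
\end{proof}

\subsection{Dream principalization}\label{princsec}

\subsubsection{The algorithm}
Let $X$ be regular. A center on $X$ is given locally by $[\ut^\ud]$, that is, by $F(\ut,\ud^{-1})$, where $\ud$ is fixed and $\ut$ is part of a regular system of parameters at each point of $V(\ut)$. Centers are compared by multiorder and then by inclusion of supports. An $\cI$-admissible center $\cJ$ is {\em canonical} if it is the greatest admissible center on every open set that meets its support. One step of the dream principalization blows up $\cJ^{1/N}$, where $N$ is the least positive integer with $N/d_i\in\NN$ for all $i$, and divides the pullback of $\cI$ by that of $\cJ$. In terms of the filtration, this is the construction of \S\ref{blowsec}.

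\begin{lem}\label{centerlem}
If $X$ is regular, then a canonical filtration of $(X,\cI)$ is the canonical center of $\cI$.
\end{lem}
\begin{proof}
Use the charts $A=\hatO_{X,z}$, so that $\inv$ is equivalent to the multiorder. By Lemma~\ref{coordlem}, locally $F=F(\ut,\uw)$ with $\ut$ of length $n$. The ideal $(\ut)=F^{1/N}$ defines a regular subscheme of codimension $n$, as one sees on completions. So $F$ is an admissible center. Let $G$ be an admissible center on an open set and let $z$ be a point of its support. By Theorem~\ref{existth} its multiorder is at most $\mord(\cI\hatO_{X,z})$, and hence at most $\uw^{-1}$. If it equals $\uw^{-1}$, then $z\in M$ and $G=F$ at $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{princth}]
By Theorem~\ref{mainth} and Lemma~\ref{centerlem}, the dream principalization exists, consists of regular stacks, and is the sequence of Lemma~\ref{termlem}. This proves (i). Claim (ii) holds because the $i$-th center lies in $V(\cI_i)$, which lies over $V(\cI)$, and the exceptional divisors are nowhere dense. By \eqref{transform}, $\cI\cO_{X_n}$ is the product of $\cI_n=\cO_{X_n}$ and pullbacks of powers of the exceptional ideals, which proves (iii).

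For (iv), set $Y_i=Y\times_XX_i$, so that $Y_i\to X_i$ is regular. By \S\ref{cansec}, the $i$-th filtration pulls back either to the trivial filtration or to the canonical one, with the same $N$. Blowings up and transforms commute with flat base change, and $\cI_n\cO_{Y_n}$ is trivial. So the non-trivial steps form the dream principalization of $\cI\cO_Y$.
\end{proof}

\subsection{Dream non-embedded resolution}\label{ressec}
We now take $X=Z$ and $\cI=0$. In a minimal chart $\fa=\fb\subseteq\fm_A^2$, so the center with all weights $\frac12$ is admissible and all entries of $\mord(\fa)$ are at least $2$. Thus $\inv(z)=(\epsilon(z),\mord(\fa))$, where $\epsilon(z)=\dim_{k(z)}(\fm_z/\fm_z^2)-\dim\cO_{Z,z}$ is the {\em embedding codimension}. It vanishes exactly at the regular points.

\subsubsection{The algorithm}
We recall the language of \cite[\S3]{T2}. Let $\uw=\ud^{-1}$ satisfy \eqref{integral}, with all $d_i\ge2$. A {\em tube of width $\ud$} in $Z$ is a closed subscheme $V$ of constant codimension on which there locally exist functions $\ut$ such that:
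\begin{itemize}
\item[(T1)] $\overline V=V(\ut)$ is regular, and $F^1(\ut,\uw)=0$ in $\cO_V$;
\item[(T2)] the monomials in $\ut$ of weight less than one are linearly independent over $\cO_{\overline V}$ in $\gr_{(\ut)}(\cO_V)$.
\end{itemize}
The tube is {\em tight} if $V$ and $Z$ have the same cotangent spaces at all points of $V$. Then $\epsilon$ is constant on $V$, equal to the length of $\ud$ minus the codimension of $V$. Tight tubes are compared by $\epsilon$, then by width, and then by inclusion of supports. A tight tube is {\em canonical} if it is the greatest one on every open set that meets it.

As long as $Z$ is singular, one step of the dream resolution takes the canonical tube, lifts $\ut$ to $\cO_Z$, and forms the stack-theoretic Proj of $\bigoplus_{m\ge0}F^{m/N}(\ut,\uw)$, with $N$ as above.

\begin{rem}\label{orderrem}
The invariant of a tube in \cite[\S3.3]{T2} displays only the width and the support. However, the algorithm there is meant to agree with the embedded one, whose multiorder begins with a string of ones, and the length of this string is recorded by $\epsilon$. It cannot be omitted. The surface $V(x_1x_2,\,x_3^3-x_4^3)\subset\mathbb A^4$ has invariant $(2;2,2,3,3)$ at the origin and $(1;3,3)$ at the other closed points of the $x_1$-axis, so the width alone is not upper semicontinuous.
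\end{rem}

\begin{lem}\label{tubelem}
If $F$ is a canonical filtration of $(Z,0)$, then $V=V(F^1)$ is the canonical tube of $Z$. Moreover, locally $F=F(\ut,\uw)$ for any lift of any $\ut$ satisfying (T1) and (T2).
\end{lem}
\begin{proof}
Let $z\in M$ and choose $A$ and $\ut$ as in Lemma~\ref{coordlem}. Then $\hatO_{V,z}=A/F^1(\ux,\uw)$, where $\ux$ lifts $\ut$. So (T1) and (T2) hold in $\hatO_{V,z}$, hence in $\cO_{V,z}$. The subscheme $V(F^{1/N})$ is regular at all its points by the same argument, and the other conditions extend to a neighborhood by coherence. Since $F^1(\ux,\uw)\subseteq\fm_A^2$, the subscheme $V$ is tight at $z$. Its codimension is $n-\epsilon(z)$, where $n$ is the length of $\uw$, and this is constant on $M$. Thus $V$ is a tight tube.

Conversely, let $V'$ be a tight tube of width $\uv^{-1}$ in an open subset of $Z$, and let $z\in V'$. Lift to $\cO_{Z,z}$ its functions $\ut'$ and a regular system of parameters $\uu$ of $V(\ut')$. By tightness they generate $\fm_z$, so they define a chart $A'=k\lb\uy,\uu\rb$ with $\uy\mapsto\ut'$. By (T1) and (T2), the surjection $A'/F^1(\uy,\uv)\onto\hatO_{V',z}$ is bijective on the graded rings for the ideal $(\uy)$, hence bijective. So the kernel of the chart lies in $F^1(\uy,\uv)\subseteq\fm_{A'}^2$. This means that the chart is minimal and that $F(\uy,\uv)$ is admissible. By Theorem~\ref{existth}, $(\epsilon(z),\uv^{-1})\le\inv(z)$, and equality implies that $F(\ut',\uv)$ induces $\hatF_z$. Both claims follow.
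\end{proof}

\begin{proof}[Proof of Theorem~\ref{resth}]
By Theorem~\ref{mainth} and Lemma~\ref{tubelem}, the dream resolution exists and is the sequence of canonical blowings up of $(Z,0)$, stopped at the first regular term. By Lemma~\ref{termlem} the full sequence reaches the empty stack, so there is a first regular term. This proves (i).

If $Z_i$ is singular, then $\epsilon>0$ on its center, so the center lies in the singular locus. This gives (ii) by induction. Each $Z_i$ is reduced, so its center is nowhere dense, as is the exceptional divisor. Hence the proper morphism $Z_{i+1}\to Z_i$ is birational, which proves (iii).

Finally, (iv) is proved as in Theorem~\ref{princth}. If the $i$-th center has a non-empty preimage in $Y_i=Y\times_ZZ_i$, then $Y_i$ is singular and the filtration pulls back to the canonical one. Otherwise the step pulls back to a trivial one. The last stack $Y_n$ is regular because $Y_n\to Z_n$ is a regular morphism.
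\end{proof}

\end{document}
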